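\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dif}{\operatorname{dif}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Qstar}{\textsf{star}}

\title{The Cost of Subspace Exploration:\\ Sharp Exponents for Projected Distinct Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the projected $F_0$ problem, an $n\times d$ array is summarized, a set $C$ of columns is then revealed, and the number of distinct rows of the projection onto $C$ must be estimated. Let $N=2^d$. Cormode, Dickens and Woodruff proved exponential lower bounds for such problems, saved a power of $N$ in space at the price of a power of $N$ in the approximation factor, and asked for the true exponent.

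We show that a $(1+\eps)$-approximation is already possible with polynomially less than $N$ space. For binary data, one pass and $N^{\log_2(3/2)}\poly(d/\eps)$ bits suffice. For composable summaries the optimal exponent, as $\eps\to0$, is exactly $1/2$, and over an alphabet of size $Q$ it is exactly $1-1/Q$. The lower bound also holds for one-pass algorithms, whose binary exponent is thus between $0.5$ and $0.585$. For projected $\ell_0$ sampling in expected space we determine the one-pass exponent: it is $\log_2(2-1/Q)$. The upper bounds compare the data with a random row and use a dimension count. The main lower bound combines hidden hypermatchings with the Loomis--Whitney inequality.
\end{abstract}

\section{Introduction}

An analyst rarely knows in advance which attributes of a wide table will matter. It is therefore useful to have one summary of the table that can be queried on any subset of the columns. The most basic such query asks how many different combinations of values the chosen columns take. It arises in at least two settings.

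\begin{itemize}
\item \textbf{Privacy.} The number of distinct values of a partial identifier is a measure of re-identification risk~\cite{khll}, and any set of columns may act as an identifier.
\item \textbf{Query planning.} The same number is the size of a group-by result, which an optimizer must estimate for arbitrary sets of attributes~\cite{FN}.
\end{itemize}

With $d$ columns there are $N=2^d$ queries, and one can keep a small sketch for each. Cormode, Dickens and Woodruff~\cite{CDW} formalized the problem, proved that exponential space is needed, and left the exact polynomial dependence on $N$ open. For constant-factor approximation on binary data, their bounds do not exclude any exponent in $(0,1]$. We determine the exponent of accurate estimation for composable summaries over every fixed alphabet, and locate it within an interval of length less than $0.09$ for one-pass algorithms.

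\section{Preliminaries and Definitions}\label{sec:prelim}

Fix an integer $Q\ge2$. Implicit constants may depend on $Q$. We identify $[Q]=\{0,\dots,Q-1\}$ with $\mathbb Z_Q$ and put
\[
q=1-1/Q,\qquad N=2^d .
\]
The input is an array $A\in[Q]^{n\times d}$. For a row $x$ and a set $C$ of columns, $x^C$ is the restriction of $x$ to $C$, called its \emph{pattern}. We write $A^C$ for the set of patterns of the rows of $A$, and $\bar C$ for the complement of $C$. Let $\dif(x,y)=\{i:x_i\ne y_i\}$ and $\dist(x,y)=|\dif(x,y)|$. Thus $x^C=y^C$ exactly when $\dif(x,y)$ is disjoint from $C$. Entropy and information are measured in bits, and $H(\cdot)$ of a number is the binary entropy function.

\medskip\noindent\textbf{Computational Model.}
The data and the query are arbitrary, but do not depend on the random coins. We measure only space.
\begin{itemize}
\item A \emph{one-pass algorithm} reads the rows once and then receives $C$. This is the model of~\cite{CDW}. Space is worst-case unless stated otherwise.
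\item A \emph{composable summary} maps an array to a word of a prefix-free binary code, using shared and private coins. Any number of sites apply it separately to their own arrays. From their outputs, the shared coins and $C$, a decoder must answer the query for the concatenation of all the arrays. The \emph{size} is the maximum, over arrays, of the expected length of one output. The working memory of a site is not restricted.
\item A \emph{static summary} is the same, but need only work for one site.
\end{itemize}
The algorithm of~\cite{CDW} is both one-pass and composable. A lower bound for static summaries applies to all three models. Our lower bounds do not charge for random bits.

\subsection{Problem Definitions}

Let $f_u$ be the number of rows with pattern $u\in[Q]^C$. A \emph{$\beta$-approximation} to $z$ is a value in $[z/\beta,\beta z]$.
\begin{itemize}
\item \textbf{$F_p$ estimation.} Approximate $F_0(A,C)=|A^C|$, or $F_p(A,C)=\sum_u f_u^p$ when $p>0$. Our lower bounds assume success probability $2/3$ on each query. Our upper bounds succeed with that probability on all $N$ queries at once.
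\item \textbf{$\ell_0$ sampling.} For nonempty $A$, an \emph{$(\eps,\Delta)$-sampler} outputs each $u\in A^C$ with probability $(1\pm\eps)/F_0(A,C)\pm\Delta$, and each other pattern with probability at most $\Delta$. This is the $p=0$ analogue of the sampling problem in~\cite{CDW}, where $\Delta=1/\poly(nd)$.
\end{itemize}

\subsection{Related Work}

The closest work is~\cite{CDW}. Its Theorem~4.1 and corollaries show that a $2$-approximation of $F_0$ needs $\Omega(N/\sqrt d)$ bits when $Q=d$. Passing to a fixed alphabet there multiplies the number of columns by $\Theta(\log d)$. The binary constructions of its Section~5 give $2^{\Omega(d)}$ with an unspecified small constant. Its Theorem~6.5 gives an $O(N^\alpha)$-approximation for binary data in space $\tilde O(N^{H(1/2-\alpha)})$. We know of no later improvement to these bounds. Work on itemset frequencies~\cite{LMTU}, quasi-identifiers~\cite{HLTV} and fingerprinting~\cite{Ene} also allows the columns to be chosen late. It concerns additive errors in frequencies or counts of separated pairs of rows, which do not give relative error for $F_0$.

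Several of our tools are standard. Hiding a bit in the parities of a hypermatching is due to~\cite{BJK,GKKRW,VY}, and multiplayer simultaneous versions appear in~\cite{KKP}. Here the hypermatching must be determined by the $d$ bits of $C$, so we need a different proof of hardness. Estimating a cardinality from hit probabilities at geometric scales follows~\cite{BJKST}, and making a set dense by random translation goes back to~\cite{Lau}. The dimension count of Section~\ref{sec:composable} is a Hilbert function argument in the style of~\cite{NW,MR,GGHNY}.

\section{Contributions}

\subsection{Summary of Results}

\begin{theorem}\label{thm:main}
Consider $(1+\eps)$-approximation of projected $F_0$ over $[Q]$.
\begin{enumerate}
\item[(a)] For every $\eta>0$ there is an $\eps>0$ such that, for all large $d$, every one-pass algorithm and every composable summary needs at least $N^{1-1/Q-\eta}$ bits.
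\item[(b)] For every $\eps\in(0,1)$ there is a composable summary of size
\[
N^{1-1/Q}\cdot 2^{O(\sqrt{d\log(2/\eps)})}\poly(d/\eps).
\]
\item[(c)] For every $\eps\in(0,1)$ there is a one-pass algorithm using $(2-1/Q)^d\poly(d/\eps)$ bits.
\end{enumerate}
In particular, if $\eps\to0$ and $1/\eps=N^{o(1)}$, the optimal size of a composable summary is $N^{1-1/Q+o(1)}$.
\end{theorem}

\begin{itemize}
\item Section~\ref{sec:lower} proves (a). It also shows that for binary data, accuracy $\eps=c/\sqrt d$ needs $\Omega(\sqrt{N/d})$ bits, and that even an $N^{o(1)}$-approximation needs $(5/4)^{d-o(d)}$ bits.
\item Section~\ref{sec:upper} proves (b) and (c).
\item Section~\ref{sec:lp} shows that $\ell_0$ sampling takes $(2-1/Q)^d$ bits of expected space in one pass, up to polynomial factors. It also extends (b) and (c) to $F_p$ for $0<p<1$.
\end{itemize}
Table~\ref{tab} collects the exponents. We do not close the gap between (a) and (c) for one-pass $F_0$ estimation.

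\begin{table}[t]\centering
\caption{Exponents of $N$. The first two rows refer to the limit $\eps\to0$.}\label{tab}
\medskip
\begin{tabular}{lll}
\toprule
Problem & Binary & Alphabet $[Q]$\\
\midrule
$F_0$, composable summary & $1/2$ & $q$\\
$F_0$, one pass & in $[0.5,\,0.585]$ & in $[q,\,\log_2(1+q)]$\\
$\ell_0$ sampling, one pass, expected space & $\log_2(3/2)$ & $\log_2(1+q)$\\
$F_0$ within $N^{o(1)}$, any model & $\ge\log_2(5/4)$ & $\ge\log_2(1+qQ^{-1/(Q-1)})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Templates and a Counting Inequality}

\begin{definition}[Template]
A \emph{template} is a pair $\pi=(C,u)$ with $u\in[Q]^C$. Equivalently, it is a word in $([Q]\cup\{*\})^d$ with stars outside $C$. For $w\in[Q]^d$, the row $\pi(w)$ equals $u$ on $C$ and $w$ on $\bar C$.
\end{definition}

We use the functional Loomis--Whitney inequality~\cite{LW,Fin}. Write $y_{-v}$ for $y$ with coordinate $v$ deleted. For nonnegative functions $G_v$ on $\{0,1\}^{Q-1}$, it states that
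\begin{equation}\label{eq:LW}
\sum_{y\in\{0,1\}^{Q}}\ \prod_{v\in[Q]}G_v(y_{-v})^{1/(Q-1)}\le\prod_{v\in[Q]}\|G_v\|_1^{1/(Q-1)} .
\end{equation}

\begin{lemma}\label{lem:count}
Let $w_1,\dots,w_t\in[Q]^d$ and let $m\ge1$ be an integer. Call a column \emph{$m$-deficient} if some symbol of $[Q]$ occurs there in fewer than $m$ of these words. Suppose at most $h$ columns are $m$-deficient, and put $\kappa=1/(m(Q-1))$. Then for all nonnegative functions $a_1,\dots,a_t$ on $[Q]^d$,
\[
\sum_{\pi}\prod_{j=1}^t a_j(\pi(w_j))^\kappa\le(Q+1)^h\prod_{j=1}^t\|a_j\|_1^\kappa ,
\]
where the sum is over all templates.
\end{lemma}

\begin{proof}
First let $d=1$. We may assume $\|a_j\|_1=1$ for all $j$. The sum has $Q+1$ terms, each at most $1$, which settles the deficient case.

Otherwise, for each symbol $v$ choose $m$ indices $j$ with $w_j=v$, and let $g_v$ be the pointwise geometric mean of their functions $a_j$. The AM--GM inequality gives $\|g_v\|_1\le1$. The factors that were not chosen are at most $1$, so the sum is at most
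\[
\sum_{\pi\in[Q]\cup\{*\}}\ \prod_{v\in[Q]} g_v(\pi(v))^{1/(Q-1)} .
\]
Embed $[Q]\cup\{*\}$ in $\{0,1\}^Q$ by sending $*$ to zero and each symbol to its unit vector. Deleting coordinate $v$ identifies $*$ with $v$ and makes no other identification. The map $\pi\mapsto\pi(v)$ does exactly the same. Hence $g_v(\pi(v))=G_v(\pi_{-v})$ for a function $G_v$ with $\|G_v\|_1=\|g_v\|_1$, and \eqref{eq:LW} bounds the sum by $1$.

For $d>1$, fix the last letter of $\pi$ and apply induction to the corresponding slices of the $a_j$. Then sum over the last letter, applying the case $d=1$ to the functions $v\mapsto\|a_j(\cdot,v)\|_1$.
\end{proof}

\subsection{Overview of Lower Bound Constructions}

Take $Q=2$ and $|C|=d/2$. One player inserts a random set of rows of weight $d/4$, and another inserts a random set of rows of weight $3d/4$. A pattern $u$ with equally many zeros and ones can then come from only two rows: $u$ padded with zeros, and $u$ padded with ones. So $C$ defines a matching between the possible rows of the two players.

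A last player, Bob, knows $C$. He is told the parity of the number of inserted rows on each matching edge, except that all these parities may have been flipped. He adds rows so that every pattern is present if they were flipped, and many are missing otherwise. To tell the cases apart he needs information about both ends of an edge. Each pair of rows is an edge for at most one $C$, so messages of $S$ bits should serve only about $S^2$ queries. This suggests $S\gtrsim\sqrt N$, and Lemma~\ref{lem:count} supplies the corresponding count for larger $Q$.

Only a $\Theta(1/\sqrt d)$ fraction of patterns is balanced. To reach constant $\eps$, we replace the two layers by many slightly smaller Hamming spheres with random centers.

\section{Lower Bounds for $F_0$}\label{sec:lower}

Fix integers $k,r,t$ and centers $w_1,\dots,w_L\in[Q]^d$. Let $\Omega_j=\{x\in[Q]^d:\dist(x,w_j)=r\}$. For a template $\pi=(C,u)$ with $|C|=k$, put
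\[
J(\pi)=\{j:\dist(u,w_j^C)\le r\}.
\]
Call $\pi$ \emph{clean} if $|J(\pi)|=t$ and $\dist(u,w_j^C)=r$ for every $j\in J(\pi)$. In that case, for $j\in J(\pi)$ the only row of $\Omega_j$ with pattern $u$ is $\pi(w_j)$, and the other spheres contain no such row. Let $\mu$ be the fraction of the $\binom dkQ^k$ templates with $|C|=k$ that are clean.

\begin{lemma}\label{lem:reduction}
Suppose that every $t$ of the $L$ centers have at most $h$ columns that are $m$-deficient, that $\mu2^{-t}Q^k\ge800$, and that $\eps\le\mu2^{-t}/12$. If a one-pass algorithm or a composable summary $(1+\eps)$-approximates projected $F_0$ with $S$ bits, then
\begin{equation}\label{eq:master}
\binom Lt(Q+1)^h\,(200LS)^{t/(m(Q-1))}\ \ge\ \frac{\mu}{2500}\binom dk .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of $k$-sets $C$ for which at least $\mu Q^k/2$ templates $(C,u)$ are clean. By averaging, $|\mathcal F|\ge\frac\mu2\binom dk$.

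\medskip\noindent\textbf{The instance.}
For $1\le j\le L$, player $j$ holds independent uniform signs $X_j(x)$, $x\in\Omega_j$, and inserts the rows with sign $-1$. Independently, choose a uniform $C\in\mathcal F$ and a uniform sign $\sigma$. For each clean $\pi=(C,u)$ let
\[
Y_u=\prod_{j\in J(\pi)}X_j(\pi(w_j)).
\]
Bob receives $C$ and all the values $\sigma Y_u$. He inserts a row with pattern $u$ whenever $(C,u)$ is not clean or $\sigma Y_u=-1$. Then he queries $C$.

A pattern is missing exactly when it is clean, its $t$ signs are all $+1$, and $\sigma=+1$. So $F_0=Q^k$ if $\sigma=-1$. If $\sigma=+1$, the number of missing patterns is binomial with mean at least $\mu2^{-t}Q^k/2\ge400$, since distinct patterns use disjoint signs. By Chebyshev's inequality it is at least half its mean with probability $0.99$, and then $F_0\le(1-3\eps)Q^k$. As $(1+\eps)^2(1-3\eps)<1$, Bob recovers $\sigma$ with probability at least $2/3-0.01>0.65$.

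\medskip\noindent\textbf{Biases of single signs.}
Let $\Pi$ consist of all the coins and the $L$ messages. Message $j$ is player $j$'s summary or, in the one-pass model, the memory state after player $j$'s rows. For fixed coins, the inputs that produce given messages form a product set. Hence $X_1,\dots,X_L$ are independent given $\Pi$. Also $I(X_1,\dots,X_L;\Pi)\le LS$.

Order $[Q]^d$ lexicographically. For $x\in\Omega_j$ define
\[
b_j(x)=\E\big[X_j(x)\ \big|\ \Pi,\ (X_j(x'))_{x'<x}\big],\qquad a_j(x)=b_j(x)^2,
\]
and set $a_j=0$ outside $\Omega_j$. Pinsker's inequality gives $b^2\le2(1-H(\frac{1+b}2))$. By the chain rule and conditional independence,
\[
\E\sum_j\|a_j\|_1\le2\sum_j\big(|\Omega_j|-H(X_j\mid\Pi)\big)=2I(X_1,\dots,X_L;\Pi)\le2LS .
\]
So the event $\mathcal E=\{\sum_j\|a_j\|_1\le200LS\}$ has probability at least $0.99$.

\medskip\noindent\textbf{Biases of parities.}
Fix $C$, list its clean patterns in lexicographic order as $u_1<u_2<\cdots$, and put $\pi_i=(C,u_i)$. Let $\mathcal G_i$ be generated by $\Pi$ and, for every $j$, the signs $X_j(x)$ with $x<\pi_i(w_j)$. For each $j$ the rows $\pi_i(w_j)$ increase strictly with $i$. Therefore $(\mathcal G_i)$ is a filtration, and $Y_{u_1},\dots,Y_{u_{i-1}}$ are $\mathcal G_i$-measurable. Conditional independence gives
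\[
\psi_i:=\E[Y_{u_i}\mid\mathcal G_i]=\prod_{j\in J(\pi_i)}b_j(\pi_i(w_j)).
\]
Let $V_C=\sum_i\psi_i^2$, and let $\Lambda$ be the left side of \eqref{eq:master}. The functions $a_j$ do not depend on $C$. They take values in $[0,1]$, so $a_j\le a_j^\kappa$. Applying Lemma~\ref{lem:count} to each $t$-set of centers shows that, on $\mathcal E$,
\begin{equation}\label{eq:sumV}
\sum_{C\in\mathcal F}V_C\le\sum_{|J|=t}\sum_\pi\prod_{j\in J}a_j(\pi(w_j))\le\Lambda .
\end{equation}

\medskip\noindent\textbf{Concluding the proof.}
Let $U$ be an independent vector of uniform signs. By Lemma~\ref{lem:signs} in the appendix, with $\tau=1/50$, the total variation distance between $(\Pi,Y)$ and $(\Pi,U)$ is at most $\prob(V_C>1/50)+0.1$. If Bob were given $\sigma U$ in place of $\sigma Y$, he would succeed with probability $1/2$. Average over $C\in\mathcal F$ and use \eqref{eq:sumV}:
\[
0.65\le\tfrac12+0.1+0.01+\frac{50\Lambda}{|\mathcal F|}.
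\]
Thus $\Lambda\ge|\mathcal F|/1250$, which gives \eqref{eq:master}.
\end{proof}

Constant words as centers give the exponent $q$ with only a polynomial loss.

\begin{theorem}\label{thm:poly}
There is a $c=c(Q)>0$ such that, for $\eps\le c\,d^{-(Q-1)/2}$, every one-pass algorithm or composable summary that $(1+\eps)$-approximates projected $F_0$ needs $\Omega(N^{q}d^{-(Q-1)/2})$ bits. For summaries this holds already with $Q+1$ sites.
\end{theorem}

\begin{proof}
Use the $L=t=Q$ centers $(v,\dots,v)$, $v\in[Q]$, with $m=1$ and $h=0$. Take $k=Q\lfloor d/(2Q)\rfloor$ and $r=qk$. A template is clean exactly when each symbol occurs $k/Q$ times in its pattern. Stirling's formula gives $\mu=\Theta(d^{-(Q-1)/2})$ and $\binom dk=\Theta(N/\sqrt d)$. Now \eqref{eq:master} reads $S^{1/q}=\Omega(Nd^{-Q/2})$.
\end{proof}

Random centers give the bound for constant $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
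Let $\zeta>0$ be a small constant. By the law of large numbers we can fix $t$ so that, with $m=\lceil(1-\zeta)t/Q\rceil$, a column of $t$ independent uniform symbols is $m$-deficient with probability at most $\zeta/2$.

For a constant $\theta\in(0,q)$ put $k=\lfloor d/2\rfloor$ and $r=\lfloor(q-\theta)k\rfloor$. Let $P_i=\prob(\Bin(k,q)=i)$ and $P=\sum_{i\le r}P_i$. For $1\le i\le r$,
\[
\frac{P_{i-1}}{P_i}=\frac{i(1-q)}{(k-i+1)q}\le\frac{q-\theta}{q}\le1-\theta ,
\]
so $P_r\ge\theta P$. Moreover $P=2^{-(\xi+o(1))k}$, where $\xi>0$ is the relative entropy of a Bernoulli$(q-\theta)$ variable from a Bernoulli$(q)$ variable. Since $\xi\to0$ as $\theta\to0$, we can fix $\theta$ with $t\xi\le\zeta^2/2$. Put $L=\lfloor1/P\rfloor$. Then $L\to\infty$ and $L^t\le2^{(\zeta^2/4+o(1))d}$.

Choose the $L$ centers independently and uniformly. For a fixed template, the distances $\dist(u,w_j^C)$ are independent $\Bin(k,q)$ variables. Hence
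\[
\E\mu=\binom LtP_r^t(1-P)^{L-t}\ge(1-o(1))\frac{\theta^t}{e\,t!}.
\]
By Hoeffding's inequality, the probability that some $t$ centers have more than $\zeta d$ deficient columns is at most $L^te^{-\zeta^2d/2}=o(1)$. As $\mu\le1$, for large $d$ there is a choice of centers with $h\le\zeta d$ and $\mu\ge\mu_0:=\theta^t/(4\,t!)$.

Take $\eps=\mu_02^{-t}/12$, which does not depend on $d$. In \eqref{eq:master}, the factors $L$, $\binom Lt$ and $(Q+1)^h$ are $N^{O(\zeta)}$, and $m(Q-1)/t\ge(1-\zeta)q$. Therefore $S\ge N^{q-O(\zeta)}$ for large $d$. Choose $\zeta$ small in terms of $\eta$ and $Q$.
\end{proof}

These instances have a small gap. For large approximation factors we return to the $\Qstar$ construction of~\cite{CDW}, and require only that most child words of a codeword belong to no other codeword. The constant $5/4$ that results for $Q=2$ is familiar from cover-free families~\cite{EFF} and from the capacity of the Z-channel.

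\begin{theorem}\label{thm:coarse}
Let $y=qQ^{-1/(Q-1)}$ and $1\le\beta=N^{o(1)}$. A static summary that $\beta$-approximates projected $F_0$ has size at least $(1+y)^{d-o(d)}$. For binary data this is $(5/4)^{d-o(d)}$.
\end{theorem}

\begin{proof}
Put $a=y/(1+y)<q$ and $k=\lfloor ad/q\rfloor$. Fix a small $\theta>0$, and let
\[
s=\lfloor(q-\theta)k\rfloor,\qquad \gamma=\frac1{8\beta^2},\qquad M=\left\lfloor\gamma\binom ds\Big/\binom ks\right\rfloor .
\]
Draw independent uniform $k$-sets $C_1,\dots,C_M$. Let $\Qstar(C_i)$ be the set of $Q^k$ words supported in $C_i$, and let $\phi_i$ be the fraction of them that are also supported in some $C_j$ with $j\ne i$.

At most an $e^{-2\theta^2k}$ fraction of $\Qstar(C_i)$ has weight below $s$. A fixed set of size at least $s$ lies in $C_j$ with probability at most $\binom ks/\binom ds$. So $\E\phi_i\le2\gamma$ for large $d$, and in some outcome at least $M/2$ indices have $\phi_i\le4\gamma$. Keep only these indices.

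Let $T$ be a uniformly random subset of them, and let $A$ consist of the sets $\Qstar(C_i)$ for $i\in T$. Then $F_0(A,C_i)=Q^k$ if $i\in T$, and $F_0(A,C_i)\le Q^k/(2\beta^2)$ otherwise. The summary thus reveals each membership bit with probability $2/3$. By Fano's inequality its size is at least $(1-H(1/3))M/2$.

Finally, $y=2^{-H(q)/q}$. As $d\to\infty$ and then $\theta\to0$, the quantity $d^{-1}\log_2M$ tends to
\[
H(a)-aH(q)/q=H(a)+a\log_2y=\log_2(1+y).\qedhere
\]
\end{proof}

\section{Projected $F_0$ Estimation via Random Probes}\label{sec:upper}

If $c$ is a uniformly random row, then $c^C\in A^C$ with probability $F_0(A,C)/Q^{|C|}$. The same $c$ can be used for every query, and the outcomes for different queries are then strongly correlated. This correlation is the source of our savings. Since the probability may be tiny, we first amplify it by translation.

\begin{definition}[Probe]
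Let $0\le\ell\le\lceil d\log_2Q\rceil$. An \emph{$\ell$-probe} consists of independent uniform $c,g_1,\dots,g_\ell\in[Q]^d$. For $T\subseteq\{1,\dots,\ell\}$ put $g_T=\sum_{i\in T}g_i$. The \emph{expansion} of $A$ is the sequence $B$ obtained by replacing each row $x$ by its $2^\ell$ translates $x+g_T$, in a fixed order of the sets $T$. The probe \emph{hits} $C$ if $c^C\in B^C$.
\end{definition}

The expansion is independent of $c$. The vectors $c-g_T$ are uniform and pairwise independent: each is uniform given $g_1,\dots,g_\ell$, and $g_T-g_{T'}$ is uniform when $T\neq T'$. Fix $C$, let $p_\ell$ be the probability of a hit, and put $\rho_\ell=2^\ell F_0(A,C)/Q^{|C|}$. The number of $T$ with $(c-g_T)^C\in A^C$ has mean $\rho_\ell$ and second moment at most $\rho_\ell+\rho_\ell^2$. Therefore
\begin{equation}\label{eq:hit}
p_0=\rho_0,\qquad \frac{\rho_\ell}{1+\rho_\ell}\le p_\ell\le\rho_\ell .
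\end{equation}
From now on $\delta=\eps/12$. The following routine lemma is proved in Appendix~\ref{app:est}.

\begin{lemma}\label{lem:est}
Take $O(\delta^{-4}(d+\log(1/\phi)))$ independent $\ell$-probes for each $\ell$. Suppose that, for every $C$, each $\ell$-probe reports a hit with probability in $[p_\ell-\delta^2/2,\,p_\ell]$. Then with probability $1-\phi$ the reports give a $(1+\eps)$-approximation to $F_0(A,C)$ for all $C$. If $A$ is nonempty, they also give for each $C$ a level $\ell$ such that $p_\ell\ge\delta/2$ and either $\ell=0$ or $\rho_\ell\le6\delta$.
\end{lemma}

It remains to store, for one probe, which queries it hits.

\subsection{From Records to a One-Pass Algorithm}

An entry $x$ of a sequence $B$ is a \emph{record} for $c$ if no earlier entry $x'$ has $\dif(x',c)\subseteq\dif(x,c)$.

\begin{lemma}\label{lem:records}
For every sequence $B$ and uniform $c$, the expected number of records is at most $(1+q)^d$.
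\end{lemma}

\begin{proof}
Fix a set $z$ of columns. A record with difference set $z$ must be the first entry that agrees with $c$ on $\bar z$. That entry, if it exists, is determined by $c^{\bar z}$. It differs from $c$ on every column of $z$ with conditional probability $q^{|z|}$. Summing over $z$ gives $(1+q)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
For each probe, keep a list of sets of columns, initially empty.
\begin{itemize}
\item \emph{On a row $x$:} for each $T$ in turn, compute $z=\dif(x+g_T,c)$, and append $z$ unless it contains a set already in the list.
\item \emph{On a query $C$:} report a hit if some listed set is disjoint from $C$.
\end{itemize}
By induction, the difference set of every entry seen so far contains a listed set, and the listed sets are exactly those of the records. So all reports are correct, and Lemma~\ref{lem:est} applies with $\phi=0.1$.

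There are $\poly(d/\eps)$ probes, each described by $O(d^2)$ bits. By Lemma~\ref{lem:records}, the expected total space is at most $(1+q)^d\poly(d/\eps)$. Abort if the space exceeds ten times this bound, which happens with probability at most $0.1$.
\end{proof}

\subsection{An Optimal Composable Summary}\label{sec:composable}

Lemma~\ref{lem:est} allows each query to lose a few hits. We use linear algebra to decide which hits to lose, in a way that remains valid when the data of many sites are combined.

For a set $U$ of columns, let $\mathcal V_r(U)$ be the real span of the functions on $[Q]^d$ that depend on at most $r$ coordinates, all in $U$. It is $\{0\}$ if $r<0$. The products $\prod_{i\in W}\mathbf 1[x_i=v_i]$ with $W\subseteq U$, $|W|\le r$ and all $v_i\ne0$ form a basis. So its dimension is
\[
D(|U|,r)=\sum_{i\le r}\binom{|U|}i(Q-1)^i .
\]

\begin{definition}[New entry]
An entry $x$ of a sequence $B$ is \emph{$(U,r)$-new} if some function in $\mathcal V_r(U)$ vanishes on all earlier entries but not on $x$.
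\end{definition}

Equivalently, evaluation at $x$ is a linear functional on $\mathcal V_r(U)$ outside the span of the earlier evaluations. This gives three properties.
\begin{enumerate}
\item[(i)] At most $D(|U|,r)$ entries are $(U,r)$-new, with equality if $B^U=[Q]^U$.
\item[(ii)] A new entry stays new if $U$ or $r$ is enlarged, or if earlier entries are deleted.
\item[(iii)] A $(U,r)$-new entry is the first with its pattern on $U$.
\end{enumerate}

Fix an integer $R$. For a given probe, a site with expansion $B$ \emph{keeps} the set $z=\dif(x,c)$ for every entry $x$ that is $(\bar z,R-|z|)$-new in $B$. The decoder reports a hit on $C$ if some site has kept a set disjoint from $C$. Every reported hit is a true hit for the combined data.

\begin{lemma}\label{lem:rank}
Each site keeps at most $2^R$ sets in expectation. For every $C$ and any number of sites, the probability that the probe hits $C$ without a hit being reported is at most $\prob(\Bin(d,q)>R)$.
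\end{lemma}

\begin{proof}
Condition on $g_1,\dots,g_\ell$, so that only $c$ is random.

\medskip\noindent\textbf{Size.}
For a fixed $z$, the $(\bar z,R-|z|)$-new entries do not depend on $c$. Each has difference set $z$ with probability $(Q-1)^{|z|}Q^{-d}$. By (i), the expected number of kept sets is at most
\[
Q^{-d}\sum_{s+i\le R}\binom ds\binom{d-s}i(Q-1)^{s+i}
=Q^{-d}\sum_{j\le R}\binom dj(Q-1)^j\,2^j\le2^R .
\]

\medskip\noindent\textbf{Error.}
Concatenate the expansions of all sites. For the analysis only, append all of $[Q]^d$. For $u\in[Q]^C$, let $x(u)$ be the first entry of this sequence with pattern $u$, and let $\deg u\le|C|$ be the least $r$ for which it is $(C,r)$-new. By (i)--(iii), exactly $D(|C|,r)$ patterns have $\deg u\le r$. So for the uniform pattern $u=c^C$, the variable $\deg u$ has distribution $\Bin(|C|,q)$.

Given $u$, the entry $x(u)$ is fixed and $c^{\bar C}$ is still uniform. The set $z=\dif(x(u),c)$ lies in $\bar C$, and its size has conditional distribution $\Bin(d-|C|,q)$. Hence, whatever the data and the query,
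\[
\deg u+|z|\sim\Bin(d,q).
\]
Suppose the probe hits $C$ and $\deg u+|z|\le R$. The hit implies that $x(u)$ belongs to one of the sites. Since $C\subseteq\bar z$, property (ii) shows that $x(u)$ is $(\bar z,R-|z|)$-new in that site's own expansion. The site therefore keeps $z$, and the hit is reported.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $R=\lceil qd+\sqrt{d\ln(2/\delta)}\,\rceil$. Hoeffding's inequality gives $\prob(\Bin(d,q)>R)\le\delta^2/4$. Draw the probes of Lemma~\ref{lem:est} from the shared coins, and let each site output its kept sets for every probe. Correctness follows from Lemmas~\ref{lem:est} and~\ref{lem:rank}. The size is $2^R\poly(d/\eps)$.
\end{proof}

\begin{remark}
With $K$ sites, Markov's inequality converts the expected size into a worst-case bound at the cost of a factor $O(K)$. Together with Theorem~\ref{thm:poly}, this shows that the optimal worst-case size is also $N^{q+o(1)}$ whenever $Q+1\le K=N^{o(1)}$ and $N^{-o(1)}\le\eps\le c\,d^{-(Q-1)/2}$.
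\end{remark}

\medskip\noindent\textbf{Illustration of Bounds.}
Let $Q=2$. To reach space $N^{0.585}$, the rounding algorithm of~\cite{CDW} needs an approximation factor of about $N^{0.36}$. Theorem~\ref{thm:main}(c) achieves $1+\eps$ in that space, so it improves both parameters for every $\alpha\le0.35$. Larger $\alpha$ needs only one ordinary sketch. Indeed, if $A$ has $F\ge1$ distinct rows, then
\[
\max\{1,\,F2^{|C|-d}\}\le F_0(A,C)\le\min\{2^{|C|},\,F\}.
\]
The two ends differ by a factor of at most $\sqrt N$, so their geometric mean is an $N^{1/4}$-approximation.

\section{$\ell_p$-Frequency Based Problems}\label{sec:lp}

\subsection{$\ell_0$-Sampling}

A sampler must give every pattern its share of probability, so it cannot discard the rare hits that Section~\ref{sec:composable} discards. For this problem, keeping all records is optimal.

\begin{theorem}\label{thm:sample}
There is a one-pass $(\eps,\Delta)$-sampler with expected space $(2-1/Q)^d\poly(d,1/\eps,\log(1/\Delta))$. Conversely, let $n=Q^d$, $\eps\le1/2$ and $\Delta\le1/(8n)$. Then every $(\eps,\Delta)$-sampler for $n$ rows needs $\Omega((2-1/Q)^d/d)$ bits in expectation, even as a static summary.
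\end{theorem}

\begin{proof}
\textbf{Upper bound.}
Run the algorithm of Theorem~\ref{thm:main}(c) with $\phi=\Delta/2$ and without aborting. Independently, run $\lceil(2/\delta)\ln(2/\Delta)\rceil$ further probes at each level, storing with each listed set the input row that produced it. Lemma~\ref{lem:records} gives the space bound.

On query $C$, obtain a level $\ell$ from Lemma~\ref{lem:est}, and take the first further $\ell$-probe that hits $C$. Output the pattern of the row stored with one of its sets disjoint from $C$. Except with probability $\Delta$, the level has the stated properties and such a probe exists.

Consider one such $\ell$-probe. It can only output patterns in $A^C$. It outputs $u\in A^C$ only if $(c-g_T)^C=u$ for some $T$, which has probability at most $2^\ell Q^{-|C|}$. It must output $u$ if some $T$ gives $u$ and no other $T'$ gives a pattern of $A^C$. These events are disjoint for different $T$, so by pairwise independence their total probability is at least
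\[
2^\ell Q^{-|C|}\big(1-(2^\ell-1)\rho_0\big)\ge2^\ell Q^{-|C|}(1-6\delta).
\]
Since $6\delta=\eps/2$, each $u\in A^C$ has probability $(1\pm\eps)/F_0(A,C)$ conditioned on a hit.

\medskip\noindent\textbf{Lower bound.}
Choose $k\ge1$ with $\binom dkq^k\ge((1+q)^d-1)/d$. Include each of the $\binom dk(Q-1)^k$ words of weight $k$ independently with probability $1/2$, and pad to $n$ rows with zero rows. For a word $x$ of weight $k$, query its support $C$. No possible row other than $x$ has pattern $x^C$. So the sampler outputs $x^C$ with probability at least $\frac38Q^{-k}$ if $x$ is present, and at most $\frac18Q^{-k}$ if it is absent.

If a uniform bit selects one of two distributions $P,P'$, a sample carries at least $\frac12\sum_\omega(\sqrt{P(\omega)}-\sqrt{P'(\omega)})^2$ bits of information about it~\cite{BJKS}. By data processing, the summary and the coins carry at least $(\sqrt3-1)^2Q^{-k}/16\ge Q^{-k}/30$ bits about the presence of $x$. The presence bits are independent of each other and of the coins. Summing over $x$, the expected size is at least $\binom dkq^k/30$.
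\end{proof}

\subsection{$F_p$ Estimation}

Cohen's reduction from concave frequency statistics to distinct counting~\cite{Cohen} does not depend on the projection, so it carries over our upper bounds.

\begin{corollary}
Fix $0<p<1$. Given an upper bound $n$ on the total number of rows, parts (b) and (c) of Theorem~\ref{thm:main} hold for projected $F_p$ with an extra factor $\poly(\log n)$.
\end{corollary}

\begin{proof}
Assume $\eps\le1/4$ and let $G(\tau)=\sum_u(1-e^{-\tau f_u})$. Then
\[
F_p(A,C)=\frac p{\Gamma(1-p)}\int_0^\infty G(\tau)\,\tau^{-1-p}\,d\tau ,
\]
so it suffices to approximate every $G(\tau)$ within $1+O(\eps)$ and rescale $\eps$.

Count the number $F_1$ of rows exactly. For $\tau\le\eps/F_1$ we have $(1-\eps)\tau F_1\le G(\tau)\le\tau F_1$. For $\tau\ge\ln(1/\eps)$ we have $(1-\eps)F_0\le G(\tau)\le F_0$. As $G$ is increasing and concave with $G(0)=0$, it is enough to use a geometric grid of ratio $1+\eps$ covering $[\eps/n,\ln(1/\eps)]$, and to estimate $G$ at its points $\tau\ge\eps/F_1$. At these points $G(\tau)\ge\eps/2$.

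Retain each row independently with probability $1-e^{-\tau}$. The projected $F_0$ of the retained rows is a sum of independent indicators with mean $G(\tau)$. By the Chernoff bound, the average over $\poly(d,1/\eps,\log n)$ independent subsamples is within $1\pm\eps$ of $G(\tau)$ for all $C$ and all these grid points, with probability $0.9$. Run the $F_0$ construction on every subsample at every grid point, with $\phi$ small enough for a total failure probability of $0.1$. In the one-pass case, apply the abort rule once to the total space.
\end{proof}

\section{Concluding Remarks}

Over a fixed alphabet, all $N$ projected distinct counts can be estimated accurately from polynomially fewer than $N$ bits. The exponent is exactly $1-1/Q$ for composable summaries, and exactly $\log_2(2-1/Q)$ for one-pass $\ell_0$ sampling in expected space.

Two questions remain. First, the one-pass exponent for $F_0$ lies between these two values. The test in Section~\ref{sec:composable} uses all of a site's earlier rows, and we do not know how to perform it in small space. By Theorem~\ref{thm:sample}, a better one-pass algorithm cannot also be a pointwise accurate sampler. Second, Theorem~\ref{thm:main}(a) needs $\eps$ to be small. For a large constant approximation factor on binary data, the exponent of composable summaries is only known to lie between $\log_2(5/4)$ and $1/2$.

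\appendix
\section{Omitted Proofs}

\subsection{Omitted Proof for Section~\ref{sec:lower}}

\begin{lemma}\label{lem:signs}
Let $Y=(Y_1,\dots,Y_M)$ be random signs, and let $(\mathcal G_i)$ be a filtration such that $\Pi,Y_1,\dots,Y_{i-1}$ are $\mathcal G_i$-measurable. Put $\psi_i=\E[Y_i\mid\mathcal G_i]$ and $V=\sum_i\psi_i^2$. Let $U$ be an independent vector of uniform signs. For every $\tau>0$, the total variation distance between $(\Pi,Y)$ and $(\Pi,U)$ is at most $\prob(V>\tau)+\sqrt{\tau/2}$.
\end{lemma}

\begin{proof}
Let $E_i$ be the event $\psi_1^2+\dots+\psi_i^2\le\tau$, which is $\mathcal G_i$-measurable. Set $Y_i'=Y_i$ on $E_i$ and $Y'_i=U_i$ otherwise. Then $Y'=Y$ unless $V>\tau$. Given $\mathcal G_i$ and $U_1,\dots,U_{i-1}$, the mean of $Y_i'$ is $\psi_i'=\psi_i\mathbf 1_{E_i}$, and $\sum_i(\psi_i')^2\le\tau$ always.

A sign with mean $\psi$ has relative entropy at most $\psi^2$ nats from a uniform sign. By the chain rule and Jensen's inequality, the relative entropy of $(\Pi,Y')$ from $(\Pi,U)$, in nats, is at most
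\[
\sum_i\E\Big[\E[Y_i'\mid\Pi,Y'_1,\dots,Y'_{i-1}]^2\Big]\le\sum_i\E\big[(\psi_i')^2\big]\le\tau .
\]
Pinsker's inequality finishes the proof.
\end{proof}

\subsection{Omitted Proof for Section~\ref{sec:upper}}\label{app:est}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Let $\hat p_\ell$ be the fraction of $\ell$-probes that report a hit on $C$. By Hoeffding's inequality and a union bound, with probability $1-\phi$ we have $|\hat p_\ell-p_\ell|\le\delta^2$ for all $\ell$ and $C$. Assume this. Choose the least $\ell$ with $\hat p_\ell\ge\delta$ and output $Q^{|C|}2^{-\ell}\hat p_\ell$. Output $0$ if there is no such $\ell$.

This is correct for empty $A$. Otherwise the top level has $\rho_\ell\ge1$, so $p_\ell\ge1/2$ there by \eqref{eq:hit}, and some level is chosen. At the chosen level, $(1-\delta)\hat p_\ell\le p_\ell\le(1+\delta)\hat p_\ell$, and in particular $p_\ell\ge\delta/2$.

If $\ell=0$ then $\rho_\ell=p_\ell$. If $\ell>0$ then $p_{\ell-1}<2\delta$. In that case \eqref{eq:hit} gives $\rho_{\ell-1}\le3\delta$, hence $\rho_\ell\le6\delta$ and $p_\ell\le\rho_\ell\le(1+6\delta)p_\ell$. In both cases the ratio of $F_0(A,C)$ to the output is
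\[
\rho_\ell/\hat p_\ell\in[\,1-\delta,\ (1+\delta)(1+6\delta)\,]\subseteq[\,1/(1+\eps),\ 1+\eps\,].\qedhere
\]
\end{proof}

\end{document}
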